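\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
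\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Anticanonical models of semistable smoothings]{Anticanonical models of semistable smoothings of cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute, after a finite base change, the anticanonical model of every smoothing of a cyclic quotient singularity on which the toric boundary extends to an anticanonical divisor. The smoothing may lie in any component of the deformation space. The answer is given by Kac's canonical decomposition of the vector of axial multiplicities, viewed as a dimension vector of a quiver. At most one imaginary Schur root occurs. It produces a double curve in the special fiber, with two pinch points if the root is isotropic and a degenerate cusp if it is not. We also give explicit generators of the anticanonical ring. As a special case we describe all antiflips in the canonical region of an extremal P-resolution, where only the diagonal was known.
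\end{abstract}

\maketitle

\section{Introduction}

Let $Q\in\Y$ be a germ of a normal complex threefold. If the \emph{anticanonical ring}
$$\bigoplus_{k\ge0}\OO_{\Y}(-kK_{\Y})$$
is finitely generated, its Proj is a small modification $\X^-\to\Y$ on which $-K$ is relatively ample. It is called the \emph{anticanonical model}, or the \emph{antiflip}.

Suppose that $\Y\to\A^1_t$ is a smoothing of a cyclic quotient surface singularity $Q\in Y$. Koll\'ar and Shepherd-Barron \cite{KSB} showed that $\Y$ has a canonical model. Its special fiber is a P-resolution, determined by the component of the deformation space in which the smoothing lies. The antiflip, on the other hand, changes with the smoothing inside one component. Hacking, Tevelev and Urz\'ua asked which smoothings have an antiflip \cite[Question 1.3]{HTU}, and Stern \cite{St} added the problem of computing it.

We call the smoothing \emph{semistable} if some $D\in|-K_{\Y}|$ restricts to the toric boundary $B=L_1+L_2$ of $Y$, for some choice of toric coordinates. We fix such a $D$. By Bertini's theorem we may assume that its fibers over $t\neq0$ are smooth. The antiflip then exists by general results of the minimal model program, and the difficulty is to find it.

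This has been studied for \emph{extremal} P-resolutions, which have one exceptional curve and only Wahl singularities. There the smoothing has two axial multiplicities $\alpha_0,\alpha_1$ and a further invariant $\delta$. If $\alpha_0^2-\delta\alpha_0\alpha_1+\alpha_1^2>0$, the antiflip is terminal and is computed by Mori's division algorithm \cite{M02,HTU}. The remaining pairs form the \emph{canonical region}. Stern \cite{St} treated its diagonal $\alpha_0=\alpha_1$ by toric methods.

In this paper we compute the antiflip of every semistable smoothing. The answer is expressed in terms of the following data.

After a finite base change there is a small modification $\X^+\to\Y$ which is a $\Q$-Gorenstein smoothing of an \emph{M-resolution} $X^+$ \cite{BC}. This means that $X^+$ has only Wahl singularities and $K_{X^+}$ is nef. We assume that this base change has been made; the original antiflip is a cyclic quotient of the new one. The divisor $D$ cuts $X^+$ in a chain
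$$L_1=\Gamma_0,\ \Gamma_1,\ \ldots,\ \Gamma_r,\ \Gamma_{r+1}=L_2 .$$
At the node $\Gamma_i\cap\Gamma_{i+1}$ the threefold $\X^+$ is
$$(\xi\eta=\zeta^{m_i}+u_i(t))\subset \A^3/\tfrac1{m_i}(1,-1,-d_i)\times\A^1_t ,$$
where $D=(\zeta=0)$ and $\Gamma_i$ is the $\xi$-axis. The \emph{axial multiplicities} are $\alpha_i=\ord u_i$. The integers $d_i$ can be chosen so that $K\cdot\Gamma_i=d_i/m_i-d_{i-1}/m_{i-1}$.

Let $M=\Z^2$. We write $m(p)$ for the first coordinate of $p\in M$ and $p\wedge p'$ for the determinant. Put $w_i=(m_i,d_i)$. Consider the quiver with vertices $0,\ldots,r$ and
$$\delta_{ij}=w_i\wedge w_j\ge 0 \quad\text{arrows from $j$ to $i$, for } i<j.$$
Its Euler form is $\langle x,y\rangle=\sum x_iy_i-\sum_{i<j}\delta_{ij}x_jy_i$, and we put $q(x)=\langle x,x\rangle$. For a dimension vector $x$ let $W(x)=\sum x_iw_i$. If $W(x)=(m,d)$, the \emph{slope} of $x$ is $\mu(x)=d/m$.

The indecomposable summands of a general representation of dimension $\alpha=(\alpha_0,\ldots,\alpha_r)$ give Kac's \emph{canonical decomposition} \cite{Kac}, which can be found by the algorithm of \cite{DW}. We write it as
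\begin{equation}\label{can}
\alpha=a_1\beta_1+\cdots+a_s\beta_s+\gamma .
\end{equation}
Here the $\beta_j$ are distinct real Schur roots ($q=1$), and $\gamma$ is the sum of the imaginary summands ($q\le0$). We will see that the imaginary summands are all proportional. If $\gamma\neq0$, write $W(\gamma)=\ell w$ with $w$ primitive and $\ell>0$.

\begin{theorem}\label{nodes}
Let $\Y$ be a semistable smoothing. The proper transform of $D$ cuts the special fiber $X^-$ of the antiflip in a chain of curves. Its nodes, read from $L_1$ to $L_2$, correspond to the distinct slopes of the summands in \eqref{can}, in decreasing order. At the node of slope $d/m$, written in lowest terms, $\X^-$ is
$$\Big(\xi\eta=t^{k}\prod_{\mu(\beta_j)=d/m}\big(\zeta^m+t^{a_j}h_j(t)\big)\Big)\subset\A^3/\tfrac1m(1,-1,-d)\times\A^1_t ,$$
with $h_j(0)\ne0$. Here $k=\ell$ if $\gamma\ne0$ has slope $d/m$, and $k=0$ otherwise.
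\end{theorem}

Next we describe the ring itself. Write $\beta\hookrightarrow\alpha$ if a general representation of dimension $\alpha$ has a subrepresentation of dimension $\beta$. Define a lattice polygon and its support function by
$$\Pi=\operatorname{conv}\{W(\beta)\mid\beta\hookrightarrow\alpha\},\qquad \phi(p)=\max_{V\in\Pi}V\wedge p .$$
The lower boundary of $\Pi$ is made of the vectors $\alpha_iw_i$. Its upper boundary is made of the vectors $a_jW(\beta_j)$ and $W(\gamma)$.

In Section \ref{sections} we identify $M$ with the character lattice of $Y$ and lift the characters to formal meromorphic functions $z^p$ on $\X^+$. This may change the series $u_i$, but not their orders. For $p\in M$ define a dimension vector $\nu$, by descending recursion, and constants $c_i$ by
$$\nu_i=\max\Big(0,\ w_i\wedge p+\sum_{j>i}\delta_{ij}\nu_j\Big),\qquad c_i=u_i^{-1}\prod_{l<i}u_l^{\delta_{li}} .$$
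Let $H$ be a general representation of dimension $\nu$, and let $\Gr^e(H)$ be the variety of its quotients of dimension $e$. With $\chi$ the Euler characteristic, put
\begin{equation}\label{theta}
\vartheta_p=\sum_e\chi(\Gr^e(H))\,c^e\,z^{p+W(e)} .
\end{equation}

\begin{theorem}\label{ring}
Let $S=\{(p,a)\in M\times\Z\mid a\ge\phi(p)\}$, the semigroup of the Gorenstein toric threefold with polygon $\Pi$. Grade it by $k=-m(p)$, and let $S_0$ be its part of degree zero. Then
$$\bigoplus_{k\in\Z}\OO_\Y(kD)/\OO_\Y((k-1)D)\simeq\C[S]\otimes_{\C[S_0]}\OO_D ,$$
and the monomial $(p,a)$ lifts to the formal section $t^a\vartheta_p$.

Cut the half-plane $m(p)\le0$ into cones along the vectors $-W(\beta_j)$ and $-W(\gamma)$. The completed anticanonical ring is generated over $\widehat\OO_{\Y,Q}$ by the equation of $D$ and the sections $t^{\phi(p)}\vartheta_p$, where $p$ runs through the Hilbert bases of these cones.
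\end{theorem}

Then we turn to the special fiber. Let $\sigma$ be the cone of the toric surface $Y$. An \emph{orbifold normal crossing} is a germ $(\xi\eta=0)\subset\A^3/\frac1m(1,-1,a)$ with $\gcd(a,m)=1$ and $m\ge1$.

\begin{theorem}\label{fiber}
If $\gamma=0$, then $X^-$ is normal with T-singularities and $\X^-$ is terminal. If $\gamma\neq0$, the non-normal locus of $X^-$ is one curve $C^-\simeq\PP^1$, and $\X^-$ has transversal type $A_{\ell-1}$ at its general point. The curve $C^-$ passes through the node of slope $\mu(\gamma)$, which is an orbifold normal crossing. Its other points are normal crossings of $X^-$, with the following exceptions.
\begin{enumerate}
\item If $q(\gamma)=0$, there are two pinch points.
\item If $q(\gamma)<0$, there is one degenerate cusp. Its normalization is the toric singularity of the cone of all $v\in\sigma$ that are nonnegative on every exponent of the Laurent polynomial $(t^{\phi(-w)}\vartheta_{-w})|_{t=0}$.
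\end{enumerate}
Away from $D$ and $C^-$, the surface $X^-$ has only Du Val singularities.
\end{theorem}

For extremal P-resolutions we obtain closed formulas on the whole canonical region.

\begin{theorem}\label{region}
Let $r=1$, $\delta=\delta_{01}$, and $q(\alpha)=\alpha_0^2-\delta\alpha_0\alpha_1+\alpha_1^2\le0$. Then $\gamma=\alpha$, and $C^-$ is the only exceptional curve of $\X^-$. Write
\begin{align*}
\ell w&=\alpha_0w_0+\alpha_1w_1=\ell\,(m,d),\\
\ell w'&=(\alpha_0+\delta\alpha_1-\delta^2\alpha_0)w_0+(\alpha_1-\delta\alpha_0)w_1 .
\end{align*}
At the only node, $\X^-$ is $(\xi\eta=t^\ell)\subset\A^3/\frac1m(1,-1,-d)\times\A^1_t$. The normalization of $X^-$ is the toric surface obtained by subdividing $\sigma$ along $w^\perp$ and $w'^\perp$.

If $\delta=2$, then $w'=-w$ and the new toric curve is folded onto $C^-$. If $\delta\ge3$, the two new curves are glued to each other. They meet at the cyclic quotient singularity with dual cone $\langle-w,-w'\rangle$, which has order $-\delta^2q(\alpha)/\ell^2$. In this case one can take $u_i=t^{\alpha_i}$. The elements $t^a\vartheta_p$ with $(p,a)\in S$ are then a basis of a positively graded ring $\mathcal A$, and $\X^-$ at the degenerate cusp is formally isomorphic to the vertex of $\Spec\mathcal A$.
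\end{theorem}

Semistability is also necessary for a degeneration of this kind.

\begin{proposition}\label{converse}
Let $\Y$ be any smoothing of a cyclic quotient singularity that has an antiflip. Suppose that $X^-$ is semi-log canonical and not normal, and that its non-normal points are orbifold normal crossings, pinch points or degenerate cusps. Then $\Y$ is semistable.
\end{proposition}

We do not decide which non-semistable smoothings have an antiflip, so we do not answer \cite[Question 1.3]{HTU} in full.

\begin{example}
Let $X^+$ be the minimal resolution of $\frac15(1,1)$. Then $w_0=(1,0)$, $w_1=(1,3)$ and $\delta=3$. Table \ref{tab} shows the minimal resolution of the normalization of $X^-$. Brackets are Hirzebruch--Jung continued fractions, and $(c)$ is a $(-c)$-curve lying over $C^-$. The first row is the case treated in \cite{St}.
\end{example}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
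\hline
$\alpha$ & $\ell$ & $m$ & chain of curves\\ \hline
$(1,1)$ & 1 & 2 & $[2]-(1)-[9]-(1)-[2]$\\ \hline
$(1,2)$ & 3 & 1 & $(1)-(6)$\\ \hline
$(2,3)$ & 1 & 5 & $[5]-(1)-[2,2,2,12]-(1)-[2,2,2,2]$\\ \hline
$(3,4)$ & 1 & 7 & $[4,2]-(1)-[3,2,11,2]-(1)-[3,2,2]$\\ \hline
\end{tabular}
\caption{}\label{tab}
\end{table}

\begin{example}
For the minimal resolution of $\frac1{11}(1,4)$ the vectors $w_i$ are $(1,0)$, $(1,1)$, $(1,3)$. The canonical decomposition of $\alpha=(5,1,1)$ is $(1,0,0)+(4,1,1)$. The second summand is isotropic, with $W=2\,(3,2)$. So the chain on $X^-$ has an orbifold normal crossing of index $3$ followed by a smooth point. The double curve carries two pinch points, and $\X^-$ has transversal type $A_1$ along it.
\end{example}

\begin{remark}
For $\alpha=(1,1)$, our chart at the node is the chart $\frac1F(\lambda,1,-1)$ of \cite[Theorem 1.1]{St}, and $\ell=\gcd(F,\lambda)$. The transversal type $A_{\delta-1}$ stated in \cite[Theorem 1.2]{St} should therefore read $A_{\ell-1}$.
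\end{remark}

\begin{remark}
Several ideas come from earlier work. The quiver, and the principle that terminal antiflips mutate exceptional collections, are due to Tevelev and Urz\'ua \cite{TU}. Our use of exceptional sequences follows Derksen and Weyman \cite{DW}. The $\vartheta_p$ are the cluster characters of \cite{CC}, taken for general representations as in \cite{Du}. The function $\phi$ is a tropical $F$-polynomial in the sense of \cite{Fe}. Theorem \ref{ring} is related to the valuative independence and reciprocity of theta functions \cite{CMMM}, which we do not use. Brown and Reid \cite{BR} study the graded rings of terminal flips of type A as deformations of toric rings. Surfaces glued as in Theorem \ref{fiber} appear in \cite{MP} and \cite{St}.
\end{remark}

\section{Small modifications and their polygons}

We work with analytic germs. A base change of degree $k$ commutes with the formation of the antiflip and multiplies $\alpha$ by $k$. We use the following consequence of the classification of log canonical surface pairs \cite[Theorem 4.15]{KM}.

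\begin{itemize}
\item[$(*)$] Let $(T,\Delta)$ be a log canonical surface pair with $\Delta$ reduced and $K_T+\Delta$ Cartier. At a point of $\Delta$, either $T$ and $\Delta$ are smooth, or $T$ is a cyclic quotient singularity, possibly smooth, with toric boundary $\Delta$.
\end{itemize}

\subsection{Overview of models}

\begin{definition}
A \emph{model} is a proper modification $\X\to\Y$, isomorphic over $\Y\setminus Q$, such that $\X$ is normal, $K_\X$ is $\Q$-Cartier, and the fiber $F$ over $Q$ has dimension at most one. We write $X$ for its special fiber and keep the letter $D$ for the proper transform. It is a \emph{Wahl model} if $X$ is normal and has only Wahl singularities.
\end{definition}

The canonical model of \cite[Theorem 3.5]{KSB} is a model. On it, $(X,D|_X)$ is the crepant pullback of $(Y,B)$, so $(\X,D+X)$ is log canonical by inversion of adjunction \cite{Kaw}. Since $X$ is Cartier and the nearby fibers are log smooth, $(\X,D)$ is plt. As $K+D\sim0$, both statements hold on $\Y$ and on every model.

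It follows that $\Y$ and all models have rational singularities, so $F$ is a tree of smooth rational curves. The surface $X$ is semi-log canonical and $D$ is normal. The different on $D$ is integral with coefficients less than one, hence zero. So $\X$ is smooth at the generic point of every curve in $D$.

By adjunction and $(*)$, the germ $D\subset\Y$ is $(xy=t^n)$ for some $n$. On a model, $D$ is a crepant partial resolution of this germ, hence toric. Thus $D\cap X$ is a chain from $L_1$ to $L_2$. We call its nodes the \emph{nodes of $\X$}.

To see that the antiflip exists, choose an effective $D'\sim D$ on the canonical model that does not contain $D$. For small $\epsilon>0$ the boundary $(1-\epsilon)D+2\epsilon D'$ is klt, and its log canonical class is $\epsilon D$. So the anticanonical ring is finitely generated by \cite{BCHM,Fu}, and $\X^-$ is a model. By the base point free theorem, a model with $-K$ nef maps to $\X^-$, and a model with $K$ nef maps to the canonical model. Note that every $K$-positive curve lies in $D$.

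We often modify a model locally. Let $Z\subset F$ be a connected curve that meets $D$, such that $X$ is normal in a punctured neighbourhood of $Z$. A sum of Cartier divisors transversal to the other curves of $F$ contracts $Z$ to a point $Q'\in\Y'$. The resulting pair is plt, so $\Y'$ is Cohen--Macaulay and its special fiber is normal at $Q'$. This fiber is singular at $Q'$, because $\Y'$ has a small modification. By $(*)$, the germ $Q'\in\Y'$ is again a semistable smoothing. Any of its models can be glued in place of $Z$.

Finally, Wahl singularities have Milnor number zero. So the number of exceptional curves of a Wahl model is the Milnor number of $\Y$, which is $r$.

\subsection{The nodes of a model}

A meromorphic function of order $k$ along $D$ has a \emph{leading term}, which is a meromorphic section of the $k$-th power of the conormal sheaf of $D$. The class group of $D\subset \Y$ is generated by $L_2$. So there is a meromorphic section $\bar z^{(1,0)}$ of the conormal sheaf whose divisor is supported on $L_2$. Let $\bar z^{(0,1)}$ be a function on $D$ with divisor $-nL_2$, and define $\bar z^p$ multiplicatively. For a component $\Gamma$ of $D\cap X$ on a model, define its \emph{vertex} $V_\Gamma\in M$ by
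$$\ord_\Gamma\bar z^p=p\wedge V_\Gamma\qquad\text{for all }p\in M.$$

\begin{lemma}\label{local}
The surface $X$ is smooth at the points of $D\cap X$ that are not nodes. At a node $P$ between consecutive components $\Gamma$ and $\Gamma'$, the model is
$$(\xi\eta=g(\zeta^m,t))\subset\A^3/\tfrac1m(1,-1,-d)\times\A^1_t,\qquad g(0,t)=t^b,$$
where $D=(\zeta=0)$, $\Gamma$ is the $\xi$-axis, and $w_P=(m,d)$ is primitive. Moreover
\begin{equation}\label{monomial}
\bar z^p=\mathrm{unit}\cdot t^{\,p\wedge V_\Gamma}\,\zeta^{m(p)}\,\xi^{\,p\wedge w_P},\qquad V_{\Gamma'}=V_\Gamma+b\,w_P .
\end{equation}
A curve joining a node with vector $(m,d)$ to the next node, with vector $(m',d')$, has $K$-degree $d'/m'-d/m$.
\end{lemma}

\begin{proof}
Take the index one cover at a point $P\in D\cap X$, of degree $m$. The preimage $\tilde D$ of $D$ is Cartier and normal, and $\tilde D\to D$ is \'etale outside $P$. If $P$ is not a node, then $D$ is smooth at $P$, so $m=1$. The smooth curve $D\cap X$ is then Cartier in $X$, and $X$ is smooth.

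At a node, $\tilde D$ is $(\xi\eta=t^b)$ with weights $(1,-1)$. Let $\zeta$ be an eigenfunction defining $\tilde D$. The equivariant Morse lemma with parameters $\zeta,t$ gives an equation $\xi\eta=g$, where $g$ is an invariant function of $\zeta$ and $t$.

A function on $\tilde D$ with divisor in $(t=0)$ is a unit times a monomial in $t$ and $\xi$. So, up to units and powers of $t$, we have $\bar z^{(1,0)}=\zeta\xi^d$ for some $d$. The toric structure of $D$ gives $\bar z^{(0,1)}=\xi^{-m}$ in the same sense. This proves \eqref{monomial} and shows that $\zeta$ has weight $-d$. The group acts freely outside $\tilde D$, and its subgroup of order $\gcd(m,d)$ fixes the curve $\xi=\eta=g=0$. Hence $\gcd(m,d)=1$.

For the last claim, divide $\bar z^{(1,0)}$ by a power of $t$ and restrict it to the curve. We get a meromorphic section of $\OO(-D)=\OO(K)$ with orders $-d/m$ and $d'/m'$ at the two nodes, and with no other zeros or poles.
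\end{proof}

We call $(w_P,b)$ the \emph{label} of $P$ and $d/m$ its \emph{slope}. Replacing $\bar z^{(1,0)}$ by $\bar z^{(1,k)}$ shifts all slopes by an integer, so we may assume that the labels of $\X^+$ are $(w_i,\alpha_i)$. The vertices of any model then form a path from $0$ to $W(\alpha)$. This path is concave exactly when $-K$ is nef. When we modify a model locally, we normalize the local labels to agree with the global ones.

Call a node \emph{Wahl} if $g=\zeta^m+u(t)$ up to a unit, and \emph{pure} if $g=t^b$ up to a unit. These conditions do not depend on the coordinates. Indeed, the first is a condition on $X$, and the power of $t$ dividing $g$ is determined by the double curve of $X$ and the singularity of $\X$ along it.

\begin{lemma}\label{split}
Let $P$ be a node of a model $\X$.
\begin{enumerate}
\item After a base change, $g=t^k\prod_j(\zeta^m+u'_j(t))$ up to a unit. Whenever $g$ has this form, each ordering of the nonconstant factors $t^k$, $\zeta^m+u'_j$ gives a model $\X'\to\X$. On it, $P$ is replaced by nodes with these equations, in this order, all with vector $w_P$.
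\item Conversely, let $\X'\to\X$ be a morphism of models such that all nodes over $P$ are Wahl or pure. Then their labels have the form $(w_P,b_j)$, and $g$ factors as in (1) without base change. There is one factor with $\ord u'_j=b_j$ for each Wahl node, and $k$ is the sum of the other $b_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The factorization in (1) comes from the Weierstrass and Puiseux theorems. Since the general fiber is smooth, $g$ has no repeated factor other than $t$. If $g=g_1g_2$ with coprime factors, the blow-up of $(\xi,g_1)$ is small and has charts $\xi\eta'=g_1$ and $\xi'\eta=g_2$. This proves (1).

In (2), $D$ pulls back to $D$. So the fiber over $P$ is a subchain on which $K$ is trivial, and all its nodes have the same slope. Since $\zeta^m$ is an equation of $mD$ along this fiber, we can use $\zeta$ as the third coordinate at each of these nodes. We get equations $g_j(\zeta^m,t)$.

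Outside $\zeta t=0$, the critical locus of the map $(\zeta^m,t)$ maps bijectively onto $(g=0)$. Computed on $\X'$, it is the disjoint union of the curves $(g_j=0)$ at the Wahl nodes. So $g$ is the product of these $g_j$, a power of $t$, and a unit. The exponent of $t$ follows from $b=\sum b_j$.
\end{proof}

\subsection{Double curves}

\begin{lemma}\label{double}
The non-normal locus of $X^-$ is a disjoint union of curves $C\simeq\PP^1$, one through each node at which $t$ divides $g$. Away from $D$ and these curves, $X^-$ has Du Val singularities. The preimage of $C$ in the normalization $X^\nu$ consists of toric valuations of $Y$, and one of the following holds.
\begin{enumerate}
\item It is irreducible, and $C$ carries two pinch points. We then say that $C$ is \emph{folded}.
\item It has two components $C'$, $C''$, which meet at one point. There $X^\nu$ is the toric singularity of the cone spanned by their rays, and the image point is a degenerate cusp.
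\end{enumerate}
All other points of $C\setminus D$ are normal crossings.
\end{lemma}

\begin{proof}
Since $D$ is ample, every curve of $F$ meets it. Since $F$ is a tree and $F\cap D$ is connected, a curve of $F$ that is not in $D$ meets $D$ at one point, and it meets no other curve of $F$ elsewhere. The non-normal locus is a union of curves of $F$, because $X^-$ is Cohen--Macaulay. Near a node it is the $\zeta$-axis if $t$ divides $g$, and it is empty otherwise. This proves the first claim.

Let $\Delta\subset X^\nu$ be the sum of the conductor and the preimage of $D$. Then $K_{X^\nu}+\Delta$ is the pullback of $K_Y+B$. So the components of $\Delta$ are exactly the toric valuations that appear on $X^\nu$. By the connectedness theorem \cite[Theorem 5.48]{KM}, the non-klt locus is connected and therefore equals $\Delta$. Outside $\Delta$ the surface is klt and Gorenstein, hence Du Val.

Contracting the exceptional curves that are not in $\Delta$ gives a toric surface. As $\Delta$ is connected, it maps bijectively onto the toric boundary, so it is a chain. By $(*)$, $X^\nu$ is smooth at the smooth points of $\Delta$.

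The preimage of $C$ has degree two over $C$, and it has two points over the node. If it is irreducible, it is a double cover of $\PP^1$ by $\PP^1$, and the two branch points are pinch points. Otherwise its two components meet, because $\Delta$ is connected. No other exceptional curve passes through their common point, which gives (2).
\end{proof}

\begin{construction}\label{toWahl}
After a base change, split all nodes of $\X^-$ into Wahl and pure nodes, in any order. Contract each double curve and glue in an M-resolution of the resulting semistable smoothing. Then resolve the Du Val points simultaneously. After a further base change this is possible, and it gives a Wahl model. The Wahl nodes created in the first step are not modified by the later steps.
\end{construction}

\section{Construction of anticanonical sections}\label{sections}

\subsection{Overview of general representations}

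We write $\hom$ and $\ext$ for the generic dimensions of $\Hom$ and $\Ext^1$, and $\ee_i$ for the simple dimension vectors. A sum of Schur roots is the canonical decomposition if and only if $\ext$ vanishes between any two summands \cite{Kac}. We also use four results of Schofield \cite[Theorems 3.3, 3.8, 5.4, 6.1]{Sc}.
\begin{itemize}
\item[(S1)] $\beta\hookrightarrow\beta+\beta'$ if and only if $\ext(\beta,\beta')=0$.
\item[(S2)] The canonical summands of $k\alpha$ are proportional to those of $\alpha$.
\item[(S3)] $\hom(\nu,\alpha)=\max_{\beta\hookrightarrow\alpha}\langle\nu,\beta\rangle$.
\item[(S4)] If $\beta$ is a Schur root and $\beta'\hookrightarrow\beta$ with $\beta'\ne0,\beta$, then $\langle\beta',\beta\rangle>\langle\beta,\beta'\rangle$.
\end{itemize}
For our quiver,
\begin{equation}\label{skew}
\langle x,y\rangle-\langle y,x\rangle=W(x)\wedge W(y).
\end{equation}

\begin{lemma}\label{shape}
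The form $q$ is positive definite on the hyperplane $\sum x_im_i=0$. The imaginary summands of $\alpha$ are proportional. The indecomposable summands of a general representation are $\mu$-stable. The lower boundary of $\Pi$ has edges $\alpha_iw_i$ in order of increasing slope. Its upper boundary has edges $a_jW(\beta_j)$ and $W(\gamma)$ in order of decreasing slope.
\end{lemma}

\begin{proof}
Put $\mu_i=d_i/m_i$. On the hyperplane we have
$$q(x)=\sum_i x_i^2+\sum_{k=1}^r(\mu_k-\mu_{k-1})\Big(\sum_{i<k}x_im_i\Big)^2,$$
which is positive definite. Two imaginary summands $\gamma_1,\gamma_2$ satisfy $\langle\gamma_1,\gamma_2\rangle\ge0$ and $\langle\gamma_2,\gamma_1\rangle\ge0$. So $q(k_1\gamma_1-k_2\gamma_2)\le0$ for all $k_1,k_2>0$. One such vector lies in the hyperplane, and it must be zero.

Stability follows from (S4) and \eqref{skew}. Hence the stated upper path is the Harder--Narasimhan polygon of a general representation. It bounds all subrepresentations from above, and its vertices are attained. Every $\beta$ with $0\le\beta\le\alpha$ lies on or above the stated lower path. The vertices of that path are attained because all arrows decrease the index.
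\end{proof}

\subsection{Coordinates on $\X^+$}

Given $u_i\in t\,\C[[t]]$, let $U_i$ be the affine scheme over $\C[[t]]$ defined by $\xi_i\eta_i=\zeta_i^{m_i}+u_i$ in $\A^3/\frac1{m_i}(1,-1,-d_i)$. Glue $(\eta_{i-1}\ne0)$ to $(\xi_i\ne0)$ by identifying the monomials
$$z_i^p=\zeta_i^{m(p)}\xi_i^{\,p\wedge w_i},\qquad z_{i+1}^p=\zeta_i^{m(p)}\eta_i^{\,w_i\wedge p}\qquad(p\in M).$$
Then
\begin{equation}\label{glue}
z_{i+1}^p=z_i^p\,(u_i+z_i^{w_i})^{w_i\wedge p}.
\end{equation}
For $r=1$ this is the family $\mathbb X^+$ of \cite{HTU}; see also \cite[Section 2.2]{St}.

\begin{lemma}\label{normalform}
For suitable $u_i$ of order $\alpha_i$, the pair $(\X^+,D)$ is isomorphic modulo all powers of $t$, compatibly, to this glued family with the divisor $(\zeta_i=0)$.
\end{lemma}

\begin{proof}
The two special fibers are toric. They have the same singularities and, by the computation in Lemma \ref{local}, the same numbers $K\cdot\Gamma_i$. These determine $\Gamma_i^2$ by adjunction, so the fans agree.

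Suppose that we have an isomorphism modulo $t^k$. By the Morse lemma and Weierstrass preparation, $\xi\eta=\zeta^m+u$ is versal for equivariant deformations of the pair at a node. So, after changing the $u_i$ by multiples of $t^k$, the isomorphism lifts locally modulo $t^{k+1}$. The obstruction to a global lift lies in $H^1$ of the sheaf of logarithmic vector fields of the toric surface $X^+$. This sheaf is $\OO_{X^+}^{\oplus2}$, so the obstruction vanishes. Finally, $\ord u_i=\alpha_i$ because this number is determined by the singularity of $D$.
\end{proof}

We put $z^p=z_0^p$. By \eqref{glue}, the leading term of $z^p$ has the same divisor as $\bar z^p$, so the two agree up to a unit. Put
$$\tau_i(p)=p+(w_i\wedge p)w_i,\qquad \tau=\tau_0\tau_1\cdots\tau_r .$$
On $Y$ we have $z_{r+1}^p=z^{\tau p}$. So $\sigma$ is spanned by the functionals $m$ and $m\circ\tau^{-1}$.

\subsection{The sections $\vartheta_p$}

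\begin{proposition}\label{section}
For every $p\in M$, the function $t^{\phi(p)}\vartheta_p$ is a section of the completion of $\OO_\Y(-m(p)D)$. Its leading term is $t^{\phi(p)}\bar z^p$, up to a unit.
\end{proposition}

\begin{proof}
By the definition of $\nu$ there are integers $\lambda_i\ge0$ with $\lambda_i\nu_i=0$ and
\begin{equation}\label{gvec}
w_i\wedge p=\langle\nu,\ee_i\rangle-\lambda_i\qquad\text{for all } i.
\end{equation}

\emph{Step 1: the coefficients of $t^{\phi(p)}\vartheta_p$ lie in $\C[[t]]$.} We have $\ord c^e=-\langle e,\alpha\rangle$. Let $A$ be a general representation of dimension $\alpha$. If $H$ has a quotient $H'$ of dimension $e$, then by (S3)
$$\langle e,\alpha\rangle\le\dim\Hom(H',A)\le\dim\Hom(H,A)=\max_{\beta\hookrightarrow\alpha}\langle\nu,\beta\rangle .$$
Let $A'\subset A$ be a minimal subrepresentation whose dimension $\beta$ attains this maximum. Then $\langle\nu,\cdot\rangle$ is positive on every nonzero quotient of $A'$, so every such quotient receives a nonzero map from $H$. Hence $A'$ is filtered by quotients of $H$, and it vanishes at the vertices where $\lambda_i>0$. By \eqref{gvec}, $\langle\nu,\beta\rangle=W(\beta)\wedge p\le\phi(p)$.

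\emph{Step 2: $\vartheta_p$ is a Laurent polynomial over $\C((t))$ in each system $z_k$.} This is the mutation rule for cluster characters \cite{DWZ}. We give the proof in our conventions. Put $\tilde z_k^p=z_k^p\prod_{i<k}u_i^{-w_i\wedge p}$. Then \eqref{glue} becomes
$$\tilde z_{k+1}^p=\tilde z_k^p(1+y)^{w_k\wedge p},\qquad y=c_k\tilde z_k^{w_k}=c_k\tilde z_{k+1}^{w_k}.$$

More generally, consider any vectors $w_i$ and constants $c_i$, and the quiver with $\max(0,w_i\wedge w_j)$ arrows from $j$ to $i$. Take any $H$, $p$ and $\lambda\ge0$ that satisfy \eqref{gvec}, and form the sum \eqref{theta} in the monomials $\tilde z_k$. Suppose that $k$ is a sink.

We sum over subrepresentations $G\subset H$. First fix the subspaces $G_j$ for $j\ne k$, of codimensions $e_j$. Let $\psi_G\colon\bigoplus_{j\to k}G_j\to H_k$ be the natural map, and put $\bar p=p+\sum_{j\ne k}e_jw_j$. By \eqref{gvec},
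$$w_k\wedge\bar p=\dim\coker\psi_G-\dim\ker\psi_G-\lambda_k .$$
The possible $G_k$ correspond to the subspaces of $\coker\psi_G$. Apart from the factor $\prod_{j\ne k}c_j^{e_j}$, they contribute
\begin{equation}\label{contribution}
\tilde z_k^{\bar p}(1+y)^{\dim\coker\psi_G}=\tilde z_{k+1}^{\bar p}(1+y)^{\dim\ker\psi_G+\lambda_k}.
\end{equation}

Now replace $(w_k,c_k)$ by $(-w_k,c_k^{-1})$. This reverses the arrows at $k$. Replace $H_k$ by $H'_k=\ker\psi_H\oplus\C^{\lambda_k}$, where the second summand maps to zero. Replace $\lambda_k$ by $\dim\coker\psi_H$, and replace $p$ by $p+(\dim H_k')w_k$. Then \eqref{gvec} still holds. The possible $G_k$ are now the subspaces of $\ker\psi_G\oplus\C^{\lambda_k}$. In the monomials $\tilde z_{k+1}$ they contribute the right side of \eqref{contribution}, times the constant $c_k^{-\dim H_k'}$.

So the old sum is a constant multiple of the new one. In our quiver the vertex $0$ is a sink, and after the steps at $0,\ldots,k$ the vertex $k+1$ is a sink. Step 2 follows by induction.

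\emph{Step 3.} Since all $m_i$ are positive, $\vartheta_p$ has order $m(p)$ along $D$, and its leading term is that of $z^p$. Every prime divisor of the normal scheme $U_i$, other than $D$ and $(t=0)$, meets the torus over $\C((t))$ with coordinates $z_i$ or the one with coordinates $z_{i+1}$. By Steps 1 and 2, $t^{\phi(p)}\vartheta_p$ is a section of $\OO(-m(p)D)$ on every $U_i$. We conclude by Lemma \ref{normalform} and the theorem on formal functions.
\end{proof}

\begin{corollary}\label{bound}
All vertices of all models lie in $\Pi$.
\end{corollary}

\begin{proof}
Sections of $\OO(kD)$ are the same on all models. So the leading term $t^{\phi(p)}\bar z^p$ has nonnegative order along every $\Gamma$. This says that $V_\Gamma\wedge p\le\phi(p)$ for all $p$.
\end{proof}

\section{Construction of the antiflip}

\subsection{One exceptional curve}

Let $r=1$ and $\delta>0$, so that the quiver is a Kronecker quiver. Its real Schur roots are the vectors
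$$\rho_1=(1,0),\qquad \rho_2=(\delta,1),\qquad \rho_{i+1}=\delta\rho_i-\rho_{i-1}$$
and their mirror images, as long as they stay nonnegative. If $q(\alpha)>0$, the canonical decomposition consists of one of these roots or of two consecutive ones. If $q(\alpha)\le0$, then $\alpha=\gamma$ \cite{Kac}.

The same vectors span the rays of the fan over which \cite{HTU} constructs the universal antiflip. We need the following part of \cite[Theorem 1.1, Section 3, Corollary 3.23]{HTU}. If $q(\alpha)>0$, then $\X^-$ is a Wahl model. If moreover $\alpha=a\rho+a'\rho'$ with $\rho,\rho'$ consecutive and $a,a'>0$, then the exceptional curve lies in $D$. In that case its two nodes have axial multiplicities $a$ and $a'$, and its $K$-degree is $-\delta/mm'$, where $m,m'$ are their indices.

\begin{lemma}\label{ranktwo}
Let $r=1$ and $\delta>0$. Then $\X^-$ is a Wahl model if and only if $q(\alpha)>0$. In that case its labels are $(W(\beta_j),a_j)$, in order of decreasing slope.
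\end{lemma}

\begin{proof}
The path of $\X^-$ is strictly concave and lies in $\Pi$. So $\X^-$ has one node whenever the upper boundary of $\Pi$ is a segment.

Suppose that $q(\alpha)>0$ and that there are two distinct summands. The path of $\X^-$ and the upper boundary of $\Pi$ each bound a triangle of area $\delta aa'/2$ over the segment $[0,W(\alpha)]$. One triangle contains the other, so they coincide. To read off the labels, with one summand or two, it remains to see that $W(\rho_i)$ is primitive. A prime dividing $W(\rho_{i+1})$ divides $W(\rho_i)\wedge W(\rho_{i+1})=\pm\delta$, and hence divides $W(\rho_{i-1})$. Setting $\rho_0=(0,-1)$, we conclude by induction.

Suppose that $q(\alpha)\le0$. Then there is one node $P$, with label $(w,\ell)$, and $\phi(-w)=0$. By Proposition \ref{section} and \eqref{monomial}, $\vartheta_{-w}$ is a unit times $\zeta^{-m}$ at $P$. Define a functional $v$ on $M$ by
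\begin{equation}\label{weight}
v(W(e))=\langle e,\alpha\rangle .
\end{equation}
On the characters $z_1^{w_0},z_1^{w_1}$ of $Y$ it takes the values $(\alpha_0,\alpha_1)$. The rays of $\sigma$ take the values $(m_0,m_1+\delta m_0)$ and $(m_0+\delta m_1,m_1)$. Since $1/\delta<\alpha_1/\alpha_0<\delta$, we see that $v$ lies in the interior of $\sigma$. So it defines a toric valuation centered at $Q$.

The terms of $\vartheta_{-w}$ that survive at $t=0$ have $\langle e,\alpha\rangle=0$. Hence $v(\vartheta_{-w}|_Y)=-q(\alpha)/\ell\ge0$. If $X^-$ were normal, the center of $v$ would lie in the non-klt locus $D\cap X^-$ and in $F$, so it would be $P$. This would give $v(\vartheta_{-w}|_Y)<0$, a contradiction.
\end{proof}

\subsection{Wahl models and exceptional sequences}

An \emph{exceptional sequence} consists of indecomposable rigid representations $E_0,\ldots,E_k$ with $\Hom(E_i,E_j)=\Ext^1(E_i,E_j)=0$ for $i<j$. We use the following facts \cite{CB,Ri,GL}.
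\begin{itemize}
\item[(E1)] Every exceptional sequence extends to one of length $r+1$. A sequence of length $r+1$ with no nonzero maps between distinct terms consists of the simple representations.
\item[(E2)] An exceptional pair $(E,E')$ generates an exact, extension closed subcategory equivalent to the representations of an acyclic quiver with two vertices. At most one of $\Hom(E',E)$ and $\Ext^1(E',E)$ is nonzero.
\item[(E3)] The left and right perpendicular categories of an exceptional sequence are categories of representations of acyclic quivers.
\end{itemize}
For an exceptional pair with dimension vectors $\epsilon,\epsilon'$, formula \eqref{skew} gives
\begin{equation}\label{gram}
\langle\epsilon',\epsilon\rangle=-W(\epsilon)\wedge W(\epsilon').
\end{equation}
So $\Hom(E',E)\ne0$ exactly when $\mu(\epsilon)>\mu(\epsilon')$.

An \emph{exceptional decomposition} of $\alpha$ is an expression $\alpha=\sum b_j\epsilon_j$, where the $b_j$ are positive integers and the $\epsilon_j$ are the dimension vectors of an exceptional sequence.

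\begin{proposition}\label{dictionary}
The sequences of labels of Wahl models are exactly the sequences $(W(\epsilon_j),b_j)$ given by exceptional decompositions of $\alpha$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{split} to the canonical model. It shows that the Wahl models with $K$ nef have the labels of $\X^+$, up to permuting nodes of equal slope, and that all such permutations occur. These sequences come from the simple representations.

Next suppose that a Wahl model has the labels of an exceptional decomposition, and that $\mu(\epsilon_j)<\mu(\epsilon_{j+1})$. The curve between the two nodes is an extremal P-resolution. By \eqref{gram}, $E_j$ and $E_{j+1}$ are the simple objects of a Kronecker category with the same $\delta$. By Lemma \ref{ranktwo}, the antiflip of this curve is a Wahl model exactly when $b_j\epsilon_j+b_{j+1}\epsilon_{j+1}$ is the dimension of a rigid object of that category. Its labels are then obtained by replacing the two terms with the summands of that object. The result is again an exceptional decomposition. Call this operation a \emph{move}.

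Now take any Wahl model with a $K$-negative curve $C$. Contracting $C$ gives a semistable smoothing which has Milnor number one and is not $\Q$-Gorenstein. Its canonical model therefore has one exceptional curve and only Wahl singularities. So the flip of $C$ is a Wahl model. By Lemma \ref{ranktwo}, the flip strictly increases the sum of the numbers $b$ in the labels. This sum is at most $n$. Hence finitely many flips lead to a Wahl model with $K$ nef. Undoing these flips is a sequence of moves, so our model has the labels of an exceptional decomposition.

Conversely, take an exceptional decomposition and extend it to length $r+1$ with zero coefficients. We use induction on the total dimension of the extended sequence. If the slopes never decrease, the sequence consists of the simple representations by (E1), and we are done.

Otherwise $\Hom(E_{j+1},E_j)\ne0$ for some $j$. Replace this pair by the simple objects of the category that it generates. The total dimension drops and the coefficients stay nonnegative. By induction, the new decomposition comes from a Wahl model. If one of the two new coefficients is zero, both sequences give the same exceptional decomposition. If not, the old decomposition is obtained from the new one by a move, because $E_j^{\oplus b_j}\oplus E_{j+1}^{\oplus b_{j+1}}$ is rigid.
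\end{proof}

\begin{proposition}\label{imaginary}
If $\alpha=\gamma$, then $\X^-$ has exactly one node, and this node is pure.
\end{proposition}

\begin{proof}
The upper boundary of $\Pi$ is a segment, so there is one node by Corollary \ref{bound}. Suppose that it is not pure. Apply Construction \ref{toWahl}, putting a Wahl factor first. After a base change of some degree $k$, we get a Wahl model whose first node has slope $\mu(\alpha)$.

By Proposition \ref{dictionary} there is an exceptional decomposition $k\alpha=b_0\epsilon_0+\cdots$ with $\mu(\epsilon_0)=\mu(\alpha)$. By (S1) we have $b_0\epsilon_0\hookrightarrow k\alpha$. By (S2) and Lemma \ref{shape}, a general representation of dimension $k\alpha$ is a direct sum of stable representations whose dimensions are proportional to $\alpha$. A subrepresentation of the same slope is isomorphic to a sum of some of them. So $\epsilon_0$ is proportional to $\alpha$. This contradicts $q(\epsilon_0)=1$ and $q(\alpha)\le0$.
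\end{proof}

\subsection{Proof of Theorems \ref{nodes} and \ref{ring}}

\begin{proof}[Proof of Theorem \ref{nodes}]
Write a general representation of dimension $\alpha$ as $\bigoplus E_j^{\oplus a_j}\oplus G$, where $G$ has dimension $\gamma$. Order the terms by nonincreasing slope, as
$$E_1,\ldots,E_k,\ G,\ E_{k+1},\ldots,E_s .$$
There are no extensions between distinct terms. By stability, there are no nonzero maps from a term to a later one.

So $G$ lies in the category $\mathcal C$ of objects that are right perpendicular to $E_1,\ldots,E_k$ and left perpendicular to $E_{k+1},\ldots,E_s$. By (E3), $\mathcal C$ is the category of representations of an acyclic quiver. Replace $G$ by its distinct composition factors in $\mathcal C$, ordered as an exceptional sequence. This gives an exceptional decomposition of $\alpha$, and hence a Wahl model by Proposition \ref{dictionary}.

Suppose that $\gamma\ne0$. There are no nonzero maps between the new terms, so their slopes never decrease. The chain joining their nodes is therefore an M-resolution of the semistable smoothing $\Y'$ obtained by contracting it. By \eqref{gram}, the quiver of $\Y'$ is the $\Ext$-quiver of these composition factors. Its vector of axial multiplicities is the dimension vector of $G$ for that quiver, and this vector has only imaginary summands. Glue in the antiflip of $\Y'$. By Proposition \ref{imaginary}, the chain is replaced by one pure node with label $(w,\ell)$.

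Whether or not $\gamma=0$, we now have a model $\X'$ whose slopes never increase. It has Wahl nodes with labels $(W(\beta_j),a_j)$ and, if $\gamma\ne0$, one pure node. So $-K_{\X'}$ is nef. The morphism $\X'\to\X^-$ contracts a curve of the chain exactly when its two nodes have equal slope. The equations follow from Lemma \ref{split}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
The leading term of a section of $\OO(kD)$ is regular on $D\setminus B$. It has nonnegative order along every component of the chains on $\X^+$ and $\X^-$. These are toric conditions on $D$. The module that they define is generated by the monomials $t^a\bar z^p$ with $m(p)=-k$ and $a\ge V_\Gamma\wedge p$ for all these components $\Gamma$.

By Theorem \ref{nodes} and Lemma \ref{shape}, the points $V_\Gamma$ include all vertices of $\Pi$. So the condition is $a\ge\phi(p)$. By Proposition \ref{section} and faithful flatness of completion, all these monomials occur. This proves the first statement.

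The function $\phi$ is linear on each of the cones in the second statement. So the listed sections generate the ring modulo the equation of $D$. Induction on $k$ finishes the proof.
\end{proof}

\section{Special fiber of the antiflip}

By Theorem \ref{nodes} and Lemma \ref{double}, $X^-$ has one double curve $C^-$ if $\gamma\ne0$, and none if $\gamma=0$. We first treat the case in which there is no other exceptional curve.

\begin{lemma}\label{toric}
Suppose that $C^-$ is the only exceptional curve of $\X^-$. Then $X^\nu$ is the toric surface obtained by subdividing $\sigma$ along $w^\perp$ and $(\tau w)^\perp$. The curve $C^-$ is folded if and only if $\tau w=-w$. Otherwise the cone between the two new rays is dual to $\langle-w,-\tau w\rangle$.

The hypothesis holds if $r=1$ and $q(\alpha)\le0$. In that case $\tau w$ is the vector $w'$ of Theorem \ref{region}.
\end{lemma}

\begin{proof}
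By Lemma \ref{double}, $X^\nu$ is toric. Let $C'$ be the curve adjacent to $L_1$. Let $p$ be the primitive vector orthogonal to its ray with $m(p)>0$. Near $L_1\cap C'$ the function $z^p$ has divisor $m(p)L_1$, so it is a unit times $\zeta^{m(p)}$. By \eqref{monomial}, its leading term along $L_1$ is a unit times $\zeta^{m(p)}\xi^{p\wedge w}$. Hence $p=w$.

The same argument at $L_2$ applies to $z_{r+1}^p=z^{\tau p}$. It shows that the ray adjacent to $L_2$ is orthogonal to $\tau w$. The vector $w$ is positive on the ray of $L_1$, and $\tau w$ is positive on the ray of $L_2$. The claims about the two rays follow.

Let $r=1$. Construction \ref{toWahl} replaces $C^-$ by at least one curve and keeps all other exceptional curves. A Wahl model has only one exceptional curve, so there are no others. The formula for $\tau w$ follows from $\tau_1w_0=w_0-\delta w_1$ and $\tau_0w_1=w_1+\delta w_0$.
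\end{proof}

\begin{proposition}\label{folded}
The curve $C^-$ is folded if and only if $q(\gamma)=0$.
\end{proposition}

\begin{proof}
The morphism $\X'\to\X^-$ in the proof of Theorem \ref{nodes} is an isomorphism at the generic point of the double curve. So we may replace $\Y$ by $\Y'$ and assume that $\alpha=\gamma$.

Suppose that $q(\alpha)=0$. An isotropic Schur root lies in the category generated by some exceptional pair \cite{PW}. So there is an exceptional decomposition $\alpha=b\epsilon_0+b\epsilon_1$ with $\delta=2$. Antiflip the curve between the two nodes of the corresponding Wahl model. The result has one node, so $-K$ is nef and it maps to $\X^-$. Its double curve is folded by Lemma \ref{toric}, since $w'=-w$ when $\delta=2$.

Conversely, suppose that $C^-$ is folded. Contract it, and let $(b_j)$ be the axial multiplicities of the resulting smoothing, after a base change of degree $k$. By Construction \ref{toWahl} and Proposition \ref{dictionary}, the $b_j$ are the coefficients of an exceptional decomposition of $k\alpha$. By \eqref{gram}, the quadratic form of the new quiver takes the value $k^2q(\alpha)$ on them. So we may assume that $C^-$ is the only exceptional curve, and then $\tau w=-w$.

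Lift $\tau$ to $T=T_0\cdots T_r$, where $T_i(x)=x+(w_i\wedge W(x))\ee_i$. Then $T$ is the identity on $\ker W$. The coordinates of $x'=Tx$ satisfy
$$x_i'-\sum_{j>i}\delta_{ij}x_j'=x_i-\sum_{j<i}\delta_{ji}x_j .$$
In other words, $\langle Tx,y\rangle=\langle y,x\rangle$ for all $x,y$.

Now $\alpha+T\alpha$ lies in $\ker W$. So it is fixed by $T$, and $T^2\alpha=\alpha$. It follows that all four pairings between $\alpha$ and $T\alpha$ are equal to $q(\alpha)$. By Lemma \ref{shape}, $4q(\alpha)=q(\alpha+T\alpha)\ge0$. Hence $q(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fiber}]
If $\gamma=0$, then $X^-$ has only T-singularities by Theorem \ref{nodes} and Lemmas \ref{local} and \ref{double}. So $\X^-$ is terminal \cite{KSB}. If $\gamma\ne0$, the same results and Proposition \ref{folded} give everything except the cone in (2).

Let $\kappa$ be the cone spanned by the rays of $C'$ and $C''$, and let $h=(t^{\phi(-w)}\vartheta_{-w})|_{t=0}$. This function is regular on $X^-\setminus D$. Let $P$ be the node on $C^-$. The edge of $P$ lies on the upper boundary of $\Pi$, so \eqref{monomial} shows that $h$ is a unit times $\zeta^{-m}$ at $P$.

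A toric valuation $v\in\kappa$ has its center outside $D$, so $v(h)\ge0$. A valuation just outside $\kappa$, on either side, has center $P$, so $v(h)<0$. The set $\{v\in\sigma\mid v(h)\ge0\}$ is convex. Hence it equals $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
Let $C\subset X^\nu$ be the conductor. The pair $(X^\nu,C)$ is log canonical and $-(K+C)$ is ample over $Y$. By the connectedness theorem, $C$ is connected and $X^\nu$ is klt. By adjunction, each component of $C$ is a $\PP^1$ on which the different has degree less than two. The different has coefficient $1$ at the nodes of $C$. It has coefficient $1-1/m$ at the two points over an orbifold normal crossing of index $m$, and it is zero elsewhere.

If $C$ is irreducible, at most one point has index $m>1$. Choose a coordinate $y$ such that the gluing involution is $y\mapsto1/y$ and the different is supported in $\{0,\infty\}$. Put $\omega=dy/y$.

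Otherwise $C$ has two components. They meet over a degenerate cusp, so the involution exchanges them. Each has at most one further point in the different. Choose matching coordinates $y',y''$ with the node at $0$ and that point at $\infty$. Put $\omega=(dy'/y',-dy''/y'')$.

In both cases the involution changes the sign of $\omega$, and $\omega^{-1}$ is a section of $\OO(-K-C)/\OO(-K-2C)$. By Kawamata--Viehweg vanishing, $H^1(X^\nu,\OO(-K-2C))=0$. So $\omega^{-1}$ lifts to a section of $\OO(-K-C)$, with some divisor $B^\nu$. The pair $(X^\nu,C+B^\nu)$ is log canonical near $C$ by inversion of adjunction. It is then log canonical everywhere, by the connectedness theorem applied to $C+(1-\epsilon)B^\nu$.

Because of the sign condition, the section descends to $\OO_{X^-}(-K_{X^-})$; see \cite[Proposition 5.8]{Ko}. The threefold $\X^-$ is klt by inversion of adjunction. So $\OO(-K_{\X^-})$ is Cohen--Macaulay \cite[Corollary 5.25]{KM} and has vanishing $H^1$. Hence the section lifts to $\X^-$.

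We obtain $D\in|-K_\Y|$ such that $(Y,D|_Y)$ is log canonical and has $Q$ as a log canonical center. Since $Y$ is klt, $Q$ lies on $D$. By $(*)$, $D|_Y$ is a toric boundary.
\end{proof}

\section{The antiflip in the canonical region}

\begin{proof}[Proof of Theorem \ref{region}]
The node and the normalization are given by Theorem \ref{nodes} and Lemma \ref{toric}. If $\delta=2$, then $\alpha_0=\alpha_1$ and $w'=-w$. If $\delta\ge3$, then $q(\alpha)<0$, because $\delta^2-4$ is not a square. A direct computation gives $\ell w\wedge\ell w'=-\delta^2q(\alpha)$, which is the claim about the order.

It remains to construct $\mathcal A$ when $\delta\ge3$. The vectors $w_0,w_1$ are independent and the group $\C[[t]]^\times$ is divisible. So we can rescale the $z^p$ by units to get $u_i=t^{\alpha_i}$. The charts $U_i$ are then defined over $\C[t]$. Let $\mathcal A$ be the ring of rational functions that are regular on $U_0\setminus D$ and $U_1\setminus D$.

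Put $\deg t=1$ and $\deg z^p=v(p)$, with $v$ as in \eqref{weight}. The formulas \eqref{glue} are homogeneous, so $\mathcal A$ is graded. The element $t^a\vartheta_p$ is homogeneous of degree $a+v(p)$.

The polygon $\Pi$ is the triangle with vertices $0$, $\alpha_0w_0$ and $W(\alpha)$. So $\phi+v$ is linear on the three cones cut out by $w_0$, $w_1$ and $-W(\alpha)$. Its values on these vectors are $\alpha_0$, $\alpha_1$ and $-q(\alpha)$, which are all positive. Hence $S$ has finitely many elements of each degree, and all its nonzero elements have positive degree.

By Theorem \ref{ring}, the leading term of a homogeneous element of $\mathcal A$ is a combination of monomials from $S$. Subtracting the corresponding $t^a\vartheta_p$ raises the order along $D$ and keeps the degree, so this process stops. Therefore the $t^a\vartheta_p$ span $\mathcal A$. They are independent because their leading terms are.

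Let $\mathcal A_k\subset\mathcal A$ consist of the elements with a pole of order at most $k$ along $D$. The map from the completion of $\mathcal A_k$ to the completion of $\OO_\Y(kD)$ respects the filtrations by order along $D$. It is an isomorphism on their graded pieces by Theorem \ref{ring}, so it is an isomorphism. Hence $\Proj\bigoplus_{k\ge0}\mathcal A_k$ is formally isomorphic to $\X^-$ along $C^-$. The complement of $D$ in it is $\Spec\mathcal A$. The degenerate cusp is fixed by the $\C^*$-action, so it is the vertex.
\end{proof}

\end{document}
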